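\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\ad}{ad}

\title{Bi-Lagrangian structures and hyper-Kähler extensions}
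\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The complexification of a real-analytic Kähler manifold $N$ carries a complex bi-Lagrangian structure. We prove that suitable deformations of this structure are in bijection with the admissible hyper-Kähler extensions of $N$. The Feix-Kaledin structure corresponds to the constant deformation, and it always belongs to an infinite-dimensional family of extensions, which answers a question of Loustau and Sanders. For compact $N$, we show that every holomorphic Poisson structure deforms the bi-Lagrangian structure, and that its symplectic groupoid is hyper-Kähler near the identity section. This answers a question of Mayrand for compact manifolds of every dimension; the case of surfaces was previously known.

\bigskip
\noindent\textbf{Mathematics Subject Classification:} Primary: 53C26; Secondary: 53C28, 53D12, 53D17, 32Q15, 30F60.
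\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A complex bi-Lagrangian manifold is a complex symplectic manifold with two transverse holomorphic Lagrangian foliations. Loustau and Sanders \cite{LS17} showed that the complexification $M$ of a real-analytic Kähler manifold $N$ is of this kind near $N$. The symplectic form $\omega$ is the analytic continuation of the Kähler form, and the foliations $\cF_1$, $\cF_2$ come from the two factors of $N\times\overline N$. By parallel transport along $\cF_1$, they also obtained an almost hyper-Hermitian structure on $M$. It extends the Kähler structure and is compatible with $\omega$, two properties summarized by the word \emph{admissible}, but it is usually not integrable.

One integrable admissible extension is provided by the theorem of Feix \cite{Fei01} and Kaledin \cite{Kal99}, which gives a circle-invariant hyper-Kähler metric near the zero section of $T^*N$. Loustau and Sanders asked whether it is the only one. The most general existence theorem that we know of is due to Mayrand \cite{May20}. He constructs a hyper-Kähler metric near a complex Lagrangian submanifold $N$ from any real-analytic deformation of the ambient symplectic form whose restriction to $N$ is exactly the parameter times a Kähler form. He asks whether every holomorphic symplectic groupoid over a Kähler manifold is hyper-Kähler near its identity section, and proves this when the base is a compact surface. In higher dimensions his method requires infinitely many additional pointwise identities, which he obtains only in special cases.

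In this paper we strengthen the construction of \cite{LS17} to a description of all the integrable extensions. Section \ref{sec:def} introduces \emph{twistor deformations} of $\cF_1$, which are given locally by Darboux charts of $\omega$ depending on a complex parameter. In section \ref{sec:hk} we prove that, for every real-analytic Kähler manifold, \emph{admissible hyper-Kähler extensions are in bijection with twistor deformations of $\cF_1$} (Theorem \ref{thm:class}). The existence half of the proof glues a twistor space from two conjugate pieces, as in \cite{Fei01,May20}. What we add is a complete invariant, which makes it possible to tell extensions apart.

In sections \ref{sec:period} and \ref{sec:poisson} the manifold $N$ is compact. We first replace Mayrand's pointwise condition by a necessary and sufficient condition in $H^2(N,\C)$ (Theorem \ref{thm:period}). We then prove our main existence result, Theorem \ref{thm:poisson}: \emph{every holomorphic Poisson structure on $N$ splits $\cF_1$ into a pair of symplectically orthogonal foliations, and its symplectic groupoid carries near $N$ a hyper-Kähler metric inducing any prescribed real-analytic Kähler metric.} There is no restriction on the dimension. Like Mayrand, we start from Hitchin's deformations of Poisson manifolds \cite{Hit12}, which grew out of work of Goto \cite{Got10}. The new step is that the nonlinear part of their cohomology class is an even function of the parameter (Theorem \ref{thm:even}). Its proof adapts Gualtieri's Hodge theory of generalized Kähler manifolds \cite{Gua04} to a situation without a real structure.

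These results have the following further consequences:
\begin{itemize}
\item The Feix-Kaledin structure can be characterized without mentioning a circle action (Theorem \ref{thm:FK}).
\item The uniqueness question of \cite{LS17} has a negative answer for every $N$ of positive dimension (Theorem \ref{thm:many}). For Teichmüller space, this remains so among extensions invariant under the mapping class group (Corollary \ref{cor:teich}).
\item Whether a real-analytic Kähler metric on a compact complex Lagrangian submanifold extends to a compatible hyper-Kähler metric nearby depends only on its Kähler class (Corollary \ref{cor:CY}).
\end{itemize}
We also confirm, by a direct computation, the expectation of \cite{LS17} that their almost hyper-Hermitian structure is integrable exactly when $N$ is flat (Proposition \ref{prop:flat}).

\medskip
\noindent\emph{A note to the reader:} All metrics constructed here are germs along $N$, and nothing is claimed about completeness. We do not settle Mayrand's question for a noncompact base. Subsections \ref{subsec:hitchin} and \ref{subsec:even} only use Hodge theory and can be read independently of sections \ref{sec:def}--\ref{sec:period}.

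\section{Deformations of the bi-Lagrangian structure}\label{sec:def}

In this section, we fix notation, define twistor deformations, and explain how they arise from families of complex symplectic manifolds.

\subsection{Complexification of Kähler manifolds}

Throughout the paper, $(N,g_0,I_0,\omega_0)$ is a connected real-analytic Kähler manifold of complex dimension $n\geq1$, with $\omega_0=g_0(I_0\cdot,\cdot)$. We identify $N$ with the diagonal of $N\times\overline N$ and denote by $M$ a neighborhood of it, which we shrink whenever convenient. Objects on $M$ are germs along $N$. Objects depending on a parameter $\zeta\in\C$ are germs along $N\times\{0\}$, and $d$ is taken at fixed $\zeta$ unless stated otherwise. Repeated indices are summed. The Poisson bracket of $dp_j\wedge dq^j$ is normalized by $\{p_j,q^k\}=\delta_j^k$.

Holomorphic coordinates $z$ on $N$ give coordinates $(z,w)$ on $M$ with $N=\{w=\bar z\}$. Let $\pi(z,w)=z$ and $\tau(z,w)=(\bar w,\bar z)$. Real-analytic tensors on $N$, and real-analytic maps from $N$ to complex manifolds, extend uniquely to holomorphic ones on $M$. In particular $\omega_0$ extends to
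\[
\omega=\tfrac i2\,G_{jk}(z,w)\,dz^j\wedge dw^k,\qquad \tau^*\overline\omega=\omega .
\]
The foliations $\cF_1=\{z=\mathrm{const}\}$ and $\cF_2=\{w=\mathrm{const}\}$ are transverse, Lagrangian, and exchanged by $\tau$. This is the bi-Lagrangian structure of \cite[\S3.3]{LS17}.

\subsection{Twistor deformations}

\begin{definition}
A \emph{moving chart} at $x\in N$ is a holomorphic map $(q,p)$ from a neighborhood of $(x,0)$ in $M\times\C$ to $\C^n\times\C^n$ such that:
\begin{enumerate}[(i)]
\item $dp_j\wedge dq^j=\omega$ for every $\zeta$.
\item At $\zeta=0$, the map $q$ is constant on the leaves of $\cF_1$.
\end{enumerate}
The ring \emph{generated} by the chart at $x$ consists of the germs $F(q,\zeta p,\zeta)$, where $F$ is a holomorphic germ at $(q(x,0),0,0)$.
\end{definition}

\begin{definition}
A \emph{twistor deformation} of $\cF_1$ is a sheaf on $N$ of subrings $\cA\subset\cO_{M\times\C}|_{N\times\{0\}}$ whose stalks are generated, in a neighborhood of each point, by a single moving chart.
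\end{definition}

Only $\cF_1$ is mentioned because the matching deformation of $\cF_2$ is obtained by applying $\tau$.

\begin{example}[Constant deformation]\label{ex:const}
By the Darboux-Lie theorem there are charts $(z,p^0)$ on $M$ with $\omega=dp_j^0\wedge dz^j$. Two such charts are related by $z'=f(z)$, $p'=A(z)p^0+b(z)$, which expresses the Bott affine structure of the leaves. Seen as moving charts independent of $\zeta$, they therefore generate the same sheaf $\cA^0$. If $\sum\zeta^kf_k$ belongs to $\cA^0$, then $f_k$ is a polynomial of degree at most $k$ on each leaf of $\cF_1$.
\end{example}

\subsection{Framed symplectic families}

\begin{definition}
A \emph{symplectic family} around $N$ is a complex manifold $\cY$ of dimension $2n+1$ with a holomorphic submersion $\zeta\colon\cY\to\C$, a holomorphic family of complex symplectic forms $\Omega_\zeta$ on the fibers $Y_\zeta$, and a closed complex Lagrangian embedding $\iota\colon N\to Y_0$. A \emph{framing} is a holomorphic family of maps $\Psi_\zeta\colon M\to Y_\zeta$ such that
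\[
\Psi_0=\iota\circ\pi,\qquad \Psi_\zeta^*\Omega_\zeta=2\zeta\,\omega .
\]
\end{definition}

\begin{lemma}\label{lem:frame}
Let $(\cY,\Psi)$ be a framed symplectic family.
\begin{enumerate}[(i)]
\item $\Psi^*$ is injective on $\cO_\cY|_N$, and its image $\cA$ is a twistor deformation.
\item If a moving chart $(q,p)$ generates $\cA_x$, then $(q,\zeta p)=\Psi^*(Q,P)$ for coordinates $(Q,P,\zeta)$ on $\cY$ at $\iota(x)$ in which $\Omega_\zeta=2\,dP_j\wedge dQ^j$.
\item Two framed families with the same $\cA$ are isomorphic near $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\omega$ is nondegenerate, $\Psi$ is a local biholomorphism where $\zeta\neq0$. Hence $\Psi^*$ is injective on germs of functions and of relative forms. Darboux's theorem with a parameter gives coordinates $(Q,P,\zeta)$ with $\Omega_\zeta=2\,dP_j\wedge dQ^j$ and $\iota(N)=\{P=0,\ \zeta=0\}$. Then $\Psi^*P$ vanishes at $\zeta=0$, so $(\Psi^*Q,\zeta^{-1}\Psi^*P)$ is a moving chart, and it generates $\cA$. This proves (i).

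In (ii), the germs $Q$, $P$ exist by definition of $\cA$. By injectivity of $\Psi^*$, every holomorphic germ on $\cY$ is a holomorphic function of $(Q,P,\zeta)$, so these $2n+1$ functions are coordinates. The forms $\Omega_\zeta$ and $2\,dP_j\wedge dQ^j$ agree because their pullbacks do.

In (iii), part (ii) provides local isomorphisms intertwining the framings. They are unique by (i), so they glue.
\end{proof}

\section{Hyper-Kähler structures in the complexification}\label{sec:hk}

In this section, we classify admissible hyper-Kähler extensions, then compare them with the structures of Feix-Kaledin and of Loustau-Sanders.

\subsection{Admissible extensions and twistor spaces}

Given an almost hyper-Hermitian structure $(g,I,J,K)$, we write $\omega_I=g(I\cdot,\cdot)$ and so on, and $\Omega=\omega_J+i\omega_K$.

\begin{definition}[{\cite[\S6.2]{LS17}}]
The structure $(g,I,J,K)$ on $M$ is an \emph{admissible extension} if $J$ is the complex structure of $M$, the tensors $g$, $I$, $\omega_I$ restrict to $g_0$, $I_0$, $\omega_0$ on $N$, and $\omega_I-i\omega_K=\omega$.
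\end{definition}

In that case $\omega_K|_N=0$, and $\omega_J=\omega_K(I\cdot,\cdot)$ also vanishes on $N$. Thus $N$ is complex Lagrangian in $(M,I,\Omega)$.

By a \emph{twistor space} we mean a complex manifold $Z$ of dimension $2n+1$ together with:
\begin{itemize}
\item a holomorphic submersion $\zeta\colon Z\to\CP^1$;
\item a relative $2$-form $\varpi$ over $\C^*$, such that $\zeta\varpi$ and $\zeta^{-1}\varpi$ extend to holomorphic relative symplectic forms over $\C$ and $\CP^1\setminus\{0\}$ respectively;
\item an antiholomorphic involution $\rho$ covering $\zeta\mapsto-1/\bar\zeta$, with $\rho^*\overline\varpi=\varpi$.
\end{itemize}
A \emph{real line} is a $\rho$-invariant holomorphic section with normal bundle $\cO(1)^{\oplus2n}$.

\begin{theorem}[Hitchin-Karlhede-Lindström-Roček {\cite[\S3(F)]{HKLR87}}]\label{thm:HKLR}
\mbox{}
\begin{enumerate}[(i)]
\item If $X$ is a pseudo-hyper-Kähler manifold, then $X\times\CP^1$ is naturally a twistor space, with $\rho(m,\zeta)=(m,-1/\bar\zeta)$ and
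\begin{equation}\label{eq:tw}
2\zeta\,\varpi=\Omega+2\zeta\,\omega_I-\zeta^2\,\overline\Omega .
\end{equation}
The sections $\{m\}\times\CP^1$ are real lines.
\item The real lines of a twistor space $Z$ form a pseudo-hyper-Kähler manifold $X$, and evaluation $X\times\CP^1\to Z$ is a local biholomorphism preserving $\zeta$, $\varpi$ and $\rho$.
\end{enumerate}
\end{theorem}

With this normalization the fiber over $0$ has complex structure $I$. The fiber over $-1$ has complex structure $J$, and there $\varpi=\omega_I-i\omega_K$.

Now let $\cZ$ be the twistor space of an admissible hyper-Kähler extension. The metric is Kähler and Ricci-flat, so it is real-analytic in $J$-holomorphic coordinates, and so are the parallel tensors $I$ and $K$. The inclusion $N\times\CP^1\to\cZ$ is therefore real-analytic, and it is holomorphic in $\zeta$. It extends to a holomorphic map
\[
\Psi\colon M\times\CP^1\to\cZ ,
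\]
where the source has the product complex structure. The identities
\begin{equation}\label{eq:Psi}
\Psi_0=\pi,\qquad\Psi_{-1}=\mathrm{id},\qquad\Psi^*\varpi=\omega,\qquad\rho(\Psi(m,\zeta))=\Psi(\tau m,-1/\bar\zeta)
\end{equation}
hold on $N$, hence on $M$ by analytic continuation. In particular, $\Psi$ is a framing of the symplectic family $(\cZ|_\C,2\zeta\varpi)$. By Lemma \ref{lem:frame} it defines a twistor deformation, which we say is \emph{associated} to the extension.

\subsection{Classification}

\begin{theorem}\label{thm:class}
Let $N$ be a real-analytic Kähler manifold. Taking the associated deformation is a bijection from germs along $N$ of admissible hyper-Kähler extensions to twistor deformations of $\cF_1$. It commutes with restriction to open sets and with holomorphic isometries of $N$.
\end{theorem}

\begin{proof}
The last sentence follows from the definition. We construct a local inverse and show that it is unique.

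\smallskip
\emph{Step 1: the twistor space of a moving chart.} Let $(q,p)$ be a moving chart at $x$. Choose a $\tau$-invariant neighborhood $U$ of $x$ in $M$ and a disk $D=\{|\zeta|<\varepsilon\}$, with $\varepsilon<1$, such that $(q,p)$ embeds $U$ for each $\zeta\in D$. Set
\[
Z_0=\C^{2n}\times D,\qquad Z_1=U\times\C^*,\qquad Z_\infty=\overline{Z_0},
\]
and $\rho(m,\zeta)=(\tau m,-1/\bar\zeta)$ on $Z_1$. The map $\Phi=(q,\zeta p,\zeta)\colon U\times D\to Z_0$ is an open embedding where $\zeta\neq0$. Glue $Z_1$ to $Z_0$ by $\Phi$, and to $Z_\infty$ by $\Phi\circ\rho$.

The resulting manifold $Z$ is Hausdorff, because the graphs of the gluing maps are closed. Indeed, if $(m_k,\zeta_k)\to(m,\zeta)$ in $Z_1$ and $\Phi(m_k,\zeta_k)$ converges in $Z_0$, then $0<|\zeta|<\varepsilon$ and the limit is $\Phi(m,\zeta)$. The involution $\rho$ extends to $Z$ by exchanging $Z_0$ and $Z_\infty$. Put $\varpi=\omega$ on $Z_1$. In the coordinates $(Q,P,\zeta)$ of $Z_0$ this form reads $\zeta^{-1}dP_j\wedge dQ^j$. We extend it by that formula, and by conjugation on $Z_\infty$. Then $Z$ is a twistor space.

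\smallskip
\emph{Step 2: real lines.} For $y\in N\cap U$, the constant section $\zeta\mapsto(y,\zeta)$ of $Z_1$ extends to a $\rho$-invariant section $\ell_y$ of $Z$. Over $\C^*$ its normal bundle is the constant space $T_yM$. A section $v(\zeta)$ is regular at $0$ if and only if $dq(v)$ and $\zeta\,dp(v)$ are. This means that $v$ has at most a simple pole, with residue in $T_y\cF_1$. Applying $\rho$, the condition at $\infty$ is the same with $T_y\cF_2$. Since the two foliations are transverse, the normal bundle is
\[
\big(T_y\cF_1\otimes\cO([0])\big)\oplus\big(T_y\cF_2\otimes\cO([\infty])\big)\cong\cO(1)^{\oplus2n}.
\]

\smallskip
\emph{Step 3: local existence.} By Theorem \ref{thm:HKLR}, evaluation at $-1$ identifies the real lines near $\ell_x$ with a neighborhood of $x$ in $M$. This neighborhood inherits a pseudo-hyper-Kähler structure for which $J$ is the complex structure of $M$ and $\omega_I-i\omega_K=\omega$. A point $y\in N$ corresponds to $\ell_y$. Evaluating at $\zeta\in\C^*$ gives $\varpi|_N=\omega_0$, so $\Omega|_N=0$ and $\omega_I|_N=\omega_0$ by \eqref{eq:tw}.

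Evaluation at $0$ is a local biholomorphism for $I$, and it restricts on $N$ to the holomorphic embedding $y\mapsto(q(y,0),0)$. Hence $I$ restricts to $I_0$, and $g$ to $g_0$. Since $\omega_J|_N=0$, the splitting $TN\oplus J\,TN$ is orthogonal, so $g$ is positive definite. We have obtained an admissible hyper-Kähler extension near $x$. The evaluation map carries its framing to $\Phi$, because it does so on $N$. Its associated deformation is thus generated by $(q,p)$.

\smallskip
\emph{Step 4: local uniqueness.} Take any admissible hyper-Kähler extension, with $\cZ$ and $\Psi$ as in \eqref{eq:Psi}, and any moving chart generating its deformation at $x$. Build $Z$ from this chart, with $U$ and $D$ small. Lemma \ref{lem:frame} (ii) gives coordinates on $\cZ$ with $(Q,P,\zeta)\circ\Psi=\Phi$. The map $\Psi$ on $Z_1$, the map $(Q,P,\zeta)^{-1}$ near $\ell_x(0)$, and its conjugate near $\ell_x(\infty)$ therefore glue. They define a local biholomorphism from a neighborhood of $\ell_x$ to $\cZ$, which preserves $\zeta$, $\varpi$, $\rho$ and is the identity over $-1$.

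This map sends real lines near $\ell_x$ to real lines near $\{x\}\times\CP^1$. The latter are all of the form $\{m\}\times\CP^1$, since evaluation at $-1$ is locally injective. By \eqref{eq:tw}, the given extension and that of Step 3 have the same three Kähler forms near $x$, so they coincide.

\smallskip
Step 4 proves injectivity. It also shows that the local extensions built in Step 3 from a given twistor deformation agree as germs at each point of their overlaps in $N$. They glue to an extension on a neighborhood of $N$, which proves surjectivity.
\end{proof}

\subsection{The Feix-Kaledin structure and its deformations}

The Feix-Kaledin structure \cite{Fei01,Kal99} is a hyper-Kähler structure near the zero section of $T^*N$. It induces $g_0$, its form $\Omega$ is the canonical one, and fiberwise multiplication by $\mathrm U(1)$ is isometric. Uniqueness of complexification turns it into an admissible extension on $M$ \cite[\S6.2]{LS17}.

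\begin{theorem}\label{thm:FK}
For an admissible hyper-Kähler extension with associated deformation $\cA$, the following are equivalent:
\begin{enumerate}[(i)]
\item It is the Feix-Kaledin structure.
\item $\cA$ is the constant deformation $\cA^0$.
\item For every holomorphic germ $f$ at a point $x\in N$, there is a holomorphic germ $F$ at $(x,0)\in\cZ$ with $F(y,\zeta)=f(y)$ for $y\in N$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i). By \eqref{eq:tw}, the circle acts holomorphically on $\cZ$ by $(m,\zeta)\mapsto(\lambda m,\lambda\zeta)$, and it fixes $N\times\{0\}$ pointwise. Extend $f$ from this submanifold to a holomorphic germ on $\cZ$, and average over the circle. The result is rotation invariant on each $\{y\}\times D$, hence constant there. This gives (iii).

Assume (iii) and write $z^j=\Psi^*Q^j$. The functions $Q^j$ have independent differentials along the fibers, and they Poisson commute because the $z^j$ do. The Darboux-Lie theorem with a parameter completes them to coordinates with $2\zeta\varpi=2\,dP_j\wedge dQ^j$. In the central fiber $N$ is a Lagrangian graph $P=d\phi(Q)$, and after subtracting $d\phi(Q)$ from $P$ it is given by $P=0$. So $\cA$ is generated by a moving chart of the form $(z,p)$. Since $d(p_j-p_j^0)\wedge dz^j=0$, the difference $p-p^0$ is a function of $(z,\zeta)$. This gives (ii).

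Finally, (i) implies (ii) by the above, so (ii) implies (i) by Theorem \ref{thm:class}.
\end{proof}

Let $H\colon N\to\C$ be a real-analytic function, extended to $M$, and let $\varphi^H_\zeta$ be the flow of $\{H,\cdot\}$ at complex time $\zeta$. If $\Psi$ is the framing of the Feix-Kaledin twistor space, then $\Psi_\zeta\circ\varphi_\zeta^H$ is another framing of the same family. We denote its twistor deformation by $\cA^H$.

\begin{theorem}\label{thm:many}
Let $N$ be a real-analytic Kähler manifold of positive dimension.
\begin{enumerate}[(i)]
\item For the extension defined by $\cA^H$, the complex symplectic manifold $(M,I,\Omega)$ is isomorphic near $N$ to $T^*N$ near its zero section.
\item If $H$ and $H'$ define the same extension, then $H-H'$ is a polynomial of degree at most $2$ on each leaf of $\cF_1$.
\item There is an infinite-dimensional vector space of functions $H$ defining pairwise distinct admissible hyper-Kähler extensions.
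\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is Lemma \ref{lem:frame} (iii), restricted to the central fiber. If $\cA^H=\cA^{H'}$, then $\cA^0$ contains
\[
z^j\circ\varphi^H_\zeta\circ\varphi^{H'}_{-\zeta}=z^j+\zeta\,\frac{\partial(H-H')}{\partial p^0_j}+O(\zeta^2).
\]
The coefficient of $\zeta$ is affine on the leaves by Example \ref{ex:const}, which proves (ii). The manifold $N$ embeds analytically in a Euclidean space \cite{Gra58}, so global real-analytic functions have arbitrary finite jets at a given point $x$. The linear forms $H\mapsto(\partial/\partial p_1^0)^kH(x)$, for $k\geq3$, are therefore independent. Any complement to their common kernel satisfies (iii).
\end{proof}

\begin{remark}
Distinct admissible extensions are never isomorphic by a map fixing $N$ pointwise, since such a map is $J$-holomorphic and hence is the identity.
\end{remark}

\subsection{The almost hyper-Hermitian structure}

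Loustau and Sanders prove that exactly one admissible almost hyper-Hermitian extension is parallel along $\cF_1$ for the bi-Lagrangian connection \cite[\S6.3]{LS17}. Along $\cF_1$, that connection is the one for which the forms $dz^j$ and $G_{jk}\,dw^k$ are parallel.

\begin{proposition}\label{prop:flat}
This extension is hyper-Kähler if and only if $g_0$ is flat. In that case it is the Feix-Kaledin structure.
\end{proposition}

\begin{proof}
At points of $N$, the orthogonality of $TN$ and $J\,TN$ forces $g=\frac12(g_0\oplus g_0)$. Write $G=(G_{jk}(z,w))$ and $G_0=(G_{jk}(z,\bar z))$. Parallel transport gives
\[
\omega_J=\tfrac12\pi^*\omega_0+\tfrac i4\,C_{kl}\,dw^l\wedge d\bar w^k,\qquad C=G^*G_0^{-1}G .
\]
If $d\omega_J=0$, then $\partial C/\partial z^j=0$. The matrix $G^*$ is antiholomorphic and invertible, so
\[
\frac{\partial G}{\partial z^j}\,G^{-1}=\frac{\partial G_0}{\partial z^j}\,G_0^{-1}.
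\]
The left-hand side is holomorphic, and the entries of the right-hand side are the Christoffel symbols of $g_0$. The curvature consists of their antiholomorphic derivatives, so it vanishes.

Conversely, if $g_0$ is flat, we may take $G$ constant. Both this extension and the Feix-Kaledin structure of $\C^n$ then have constant coefficients. They have the same $g$, $J$ and $\omega$ along $N$, so they coincide.
\end{proof}

\subsection{\texorpdfstring{Example: $\CP^1$}{Example: CP1}}

For the Fubini-Study metric we have
\[
\omega=\frac{i\,dz\wedge dw}{2(1+zw)^2}=dp^0\wedge dz,\qquad p^0=\frac{-iw}{2(1+zw)} .
\]
The function $H_k=(1+|z|^2)^{-k}$ is real-analytic on $\CP^1$, and it extends to $(1-2izp^0)^k$. By Theorem \ref{thm:many}, the finite linear combinations of $H_3,H_4,\dots$ define pairwise distinct hyper-Kähler extensions of the round sphere. Only the zero combination gives the Feix-Kaledin extension, which here is the Eguchi-Hanson metric.

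\section{Compact Lagrangian submanifolds}\label{sec:period}

In this section, $N$ is compact. We determine which complex symplectic neighborhoods of $N$ underlie an admissible hyper-Kähler extension.

\subsection{Moser's argument}

We need a version of Moser's lemma in the complexification. Related holomorphic versions are developed in \cite{SV25}.

\begin{lemma}\label{lem:moser}
Let $\eta_\zeta$ be a holomorphic family of closed holomorphic $2$-forms on $M$, with $\eta_0=\omega$ and $[\eta_\zeta|_N]=[\omega_0]$. There is a holomorphic family of maps $\psi_\zeta$, defined near $N$, with $\psi_0=\mathrm{id}$ and $\psi_\zeta^*\eta_\zeta=\omega$. If $\eta_\zeta$ is even in $\zeta$, so is $\psi_\zeta$.
\end{lemma}

\begin{proof}
Let $\alpha_\zeta$ be the coexact primitive of $\eta_\zeta|_N-\omega_0$. It is holomorphic in $\zeta$ and vanishes at $\zeta=0$. With $\Delta$ the Hodge Laplacian, it satisfies the elliptic equation
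\[
(\Delta-\partial_\zeta\partial_{\bar\zeta})\,\alpha_\zeta=d^*(\eta_\zeta|_N-\omega_0).
\]
So it is jointly real-analytic, and it extends to a holomorphic family on $M$. For $t\in[0,1]$, define a holomorphic vector field by $X_t\lrcorner(\omega+t\,d\alpha_\zeta)=-\alpha_\zeta$. It vanishes at $\zeta=0$, so for small $\zeta$ its flow exists near $N$ up to time $1$. The pullback of $\omega+t\,d\alpha_\zeta$ by the flow is constant in $t$, and we let $\psi_\zeta$ be the time $1$ map.
\end{proof}

\subsection{The period criterion}

The \emph{period} of a symplectic family is the class $[j_\zeta^*\Omega_\zeta]\in H^2(N,\C)$, where $j_\zeta\colon N\to Y_\zeta$ is any smooth family of maps with $j_0=\iota$. The family $\cY$ is smoothly trivial near the compact set $N$, so this is well defined for small $\zeta$.

\begin{theorem}\label{thm:period}
Let $N$ be a compact complex Lagrangian submanifold of $(Y,\Omega)$, with a real-analytic Kähler form $\omega_0$. The following are equivalent:
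\begin{enumerate}[(i)]
\item A neighborhood of $N$ in $Y$ has a hyper-Kähler structure with $\omega_J+i\omega_K=\Omega$ and $\omega_I|_N=\omega_0$.
\item A neighborhood of $N$ in $(Y,\Omega)$ is the central fiber of a symplectic family with period $2\zeta[\omega_0]$.
\end{enumerate}
\end{theorem}

\begin{proof}
The twistor family \eqref{eq:tw} shows that (i) implies (ii). For the converse it suffices to find a framing of the given family $\cY$. Indeed, Theorem \ref{thm:class} then provides an admissible extension with the same twistor deformation, and Lemma \ref{lem:frame} (iii) identifies its central fiber with $(Y,\Omega)$ near $N$.

We may assume that $M$ is Stein \cite{Gra58}. By Cartan's Theorem B, there is a holomorphic section $v$ of $(\iota\pi)^*T\cY$ with $v(\zeta)=1$. We claim that any such $v$ is the derivative at $0$ of a holomorphic family $\Psi_\zeta\colon M\to Y_\zeta$ with $\Psi_0=\iota\pi$. The graph of $\iota\pi$ is a Stein submanifold of $M\times\cY$, so it has a Stein neighborhood by Siu's theorem \cite{Siu76}. Extend $v$ to a holomorphic vector field $V$ on that neighborhood, tangent to the second factor. The flow of $V/V(\zeta)$, started on the graph, defines $\Psi_\zeta$.

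Since $N$ is Lagrangian, $\Psi_\zeta^*\Omega_\zeta=2\zeta\eta_\zeta$ for a holomorphic family of closed forms $\eta_\zeta$. By hypothesis $[\eta_\zeta|_N]=[\omega_0]$. Take coordinates $(Q,P,\zeta)$ as in the proof of Lemma \ref{lem:frame} (i), and put $z=Q\circ\iota$. Then $\Psi^*Q=z+O(\zeta)$ and $\Psi^*P=\zeta\,v(P)+O(\zeta^2)$, so
\begin{equation}\label{eq:eta0}
\eta_0=d\big(v(P_j)\big)\wedge dz^j .
\end{equation}
Thus the exact form $\omega_0-\eta_0|_N$ has no $(0,2)$ part. Let $\gamma$ be its coexact primitive. Then $\db\gamma^{0,1}=0$, so $\gamma^{0,1}=\chi+\db f$ with $\chi$ harmonic, hence closed. The $(1,0)$-form $\alpha=\gamma^{1,0}-\partial f$ is therefore another primitive. It is real-analytic by elliptic regularity.

The map $u\mapsto\frac12\iota^*(u\lrcorner\Omega)$ from $T^{1,0}Y|_N$ to $\Lambda^{1,0}N$ is surjective. Using Theorem B again, choose a real-analytic preimage $u$ of $\alpha$; locally $\alpha=u(P_j)\,dz^j$. By \eqref{eq:eta0}, replacing $v$ with $v+u$ adds $d\alpha$ to $\eta_0$. We may therefore assume that $\eta_0=\omega$. Lemma \ref{lem:moser} now applies, and $\Psi_\zeta\circ\psi_\zeta$ is a framing.
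\end{proof}

\begin{corollary}\label{cor:CY}
Let $N$ be a compact complex Lagrangian submanifold of a hyper-Kähler manifold. Every real-analytic Kähler form on $N$ in the class $t\,[\omega_I|_N]$, with $t>0$, is induced by a hyper-Kähler structure near $N$ having the same $I$ and $\Omega$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:period} to the twistor family, with $\zeta$ replaced by $t\zeta$.
\end{proof}

For instance, this applies to every real-analytic conformal metric on a smooth compact connected curve in a K3 surface. The case of the form $t\,\omega_I|_N$ itself was observed in \cite{May20}.

\section{Poisson structures and symplectic groupoids}\label{sec:poisson}

In this section, $N$ is compact and $\sigma$ is a holomorphic Poisson structure on $N$. We write $\sigma^{jk}=\sigma(dz^j,dz^k)$.

\subsection{Symplectic realizations}

\begin{definition}
A \emph{symplectic realization} of $(N,\sigma)$ is a complex symplectic manifold $(Y,\Omega)$ with a complex Lagrangian embedding $\iota\colon N\to Y$ and a holomorphic Poisson submersion $s\colon Y\to N$ such that $s\circ\iota=\mathrm{id}$.
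\end{definition}

A holomorphic symplectic groupoid over $N$, with its source map and identity section, is a symplectic realization. Every holomorphic Poisson manifold has a realization \cite{BX15}.

\begin{theorem}\label{thm:poisson}
Let $(N,\omega_0)$ be a compact real-analytic Kähler manifold of any dimension, and let $\sigma$ be a holomorphic Poisson structure on $N$.
\begin{enumerate}[(i)]
\item Every symplectic realization $(Y,\Omega)$ of $(N,\sigma)$ has a hyper-Kähler structure near $N$ with $\omega_J+i\omega_K=\Omega$ and $\omega_I|_N=\omega_0$.
\item The complexification $M$ carries a holomorphic family of holomorphic foliations $\cF(\zeta)$ such that
\[
\cF(0)=\cF_1,\qquad T\cF(\zeta)^{\perp_\omega}=T\cF(-\zeta).
\]
Any holomorphic families $f_\zeta$, $f'_\zeta$ of local first integrals of $\cF(\zeta)$ satisfy
\[
\{f_\zeta,f'_\zeta\}_\omega=2\zeta\,\sigma(df_0,df'_0)+O(\zeta^2).
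\]
\end{enumerate}
\end{theorem}

For $\sigma=0$ and $Y=T^*N$, part (i) is the existence theorem of Feix and Kaledin, and the family in (ii) reduces to the Lagrangian foliation of \cite{LS17}. For $n=2$, part (i) is Mayrand's theorem \cite[Theorem C]{May20}. The proof occupies the rest of the section.

\subsection{Hitchin's deformation}\label{subsec:hitchin}

Write a $(1,1)$-form as $\theta=dz^j\wedge\theta_j$, where the $\theta_j$ have type $(0,1)$, and define the $(0,2)$-form
\[
\cQ_\sigma(\theta)=\tfrac12\,\sigma^{jk}\,\theta_j\wedge\theta_k .
\]
The next proposition is Hitchin's unobstructedness theorem \cite{Hit12}, in the formulation by closed $2$-forms used in \cite{Gua18,May20}. We include a proof by Kuranishi's method, since we need this particular normalization.

\begin{proposition}\label{prop:hitchin}
For small $\zeta$ there are a $(0,1)$-form $a(\zeta)$ and a harmonic $(0,2)$-form $h(\zeta)$ with the following properties. Both are $O(\zeta^2)$, holomorphic in $\zeta$, and jointly real-analytic. With $\theta(\zeta)=\zeta\omega_0+\partial a(\zeta)$, they satisfy
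\begin{equation}\label{eq:beta}
\beta(\zeta):=\theta(\zeta)+\cQ_\sigma(\theta(\zeta))=\zeta\omega_0+h(\zeta)+da(\zeta).
\end{equation}
In particular $\beta(\zeta)$ is closed.
\end{proposition}

\begin{proof}
Let $\cG$ be the Green operator of the $\db$-Laplacian $\Box$. By the holomorphic implicit function theorem in $C^{3,1/2}$, the equation
\[
a=\db^*\cG\,\cQ_\sigma(\zeta\omega_0+\partial a)
\]
has a unique small solution $a(\zeta)=O(\zeta^2)$. It satisfies $(\Box-\partial_\zeta\partial_{\bar\zeta})a=\db^*\cQ_\sigma(\zeta\omega_0+\partial a)$. This is an analytic system, and it is elliptic along the solution for small $\zeta$, because the second order terms on the right have coefficients $O(\zeta)$. Hence $a$ is real-analytic \cite{Mor58}.

Let $h$ be the harmonic part of $\cQ=\cQ_\sigma(\theta)$. The Hodge decomposition reads $\cQ=h+\db a+R$, with $R=\db^*\cG\db\cQ$, and \eqref{eq:beta} amounts to $R=0$. On forms of type $(0,*)$, consider the bracket $\{A,B\}=\sigma^{jk}\partial_jA\wedge\partial_kB$, where $\partial_j=\partial/\partial z^j$ acts on coefficients. It is a graded Lie bracket because $\sigma$ is Poisson, and $\db$ is a derivation of it because $\sigma$ is holomorphic.

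Locally $\omega_0=\partial A_0$ for a $\db$-closed $(0,1)$-form $A_0$. With $A=\zeta A_0+a$, we have $\theta_j=\partial_jA$ and $\cQ=\frac12\{A,A\}$. Using the Jacobi identity and $\partial h=0$, we find
\[
\db\cQ=\{\db a,A\}=\{\cQ-h-R,A\}=-\sigma^{jk}\,\partial_jR\wedge\theta_k .
\]
Applying $\db^*\cG$ gives $\|R\|\leq C|\zeta|\,\|R\|$ in $C^{1,1/2}$. So $R=0$ for small $\zeta$.
\end{proof}

\subsection{Parity of the cohomology class}\label{subsec:even}

\begin{theorem}\label{thm:even}
For small $\zeta$ we have $h(\zeta)=h(-\zeta)$. Equivalently,
\[
[\beta(\zeta)]-[\beta(-\zeta)]=2\zeta\,[\omega_0]\quad\text{in }H^2(N,\C).
\]
\end{theorem}

The proof uses two commuting operators on the space of all complex differential forms on $N$. They play the role of the two gradings of a generalized Kähler manifold in \cite{Gua04}. Set
\[
\beta_\pm=\zeta^{-1}\beta(\pm\zeta),\qquad\theta_\pm=\zeta^{-1}\theta(\pm\zeta),\qquad\kappa=\tfrac12(\beta_+-\beta_-),\qquad b=\tfrac12(\beta_++\beta_-).
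\]
These forms extend to $\zeta=0$, where $\kappa=\omega_0$ and $b=0$. The forms $\kappa$ and $b$ are closed, and $\beta_\pm=\theta_\pm+\zeta\cQ_\sigma(\theta_\pm)$. By \eqref{eq:beta},
\begin{equation}\label{eq:classes}
[b]\in H^{0,2}(N),\qquad[\kappa]=[\omega_0]+[c],\qquad\text{where }c=\frac{h(\zeta)-h(-\zeta)}{2\zeta}.
\end{equation}

For small $\zeta$ the complex $2$-form $\kappa$ is nondegenerate. Let $L=\kappa\wedge\cdot$, and let $\Lambda$ be the contraction with the inverse bivector, normalized so that $[L,\Lambda]=k-n$ on $k$-forms. These operators generate an action of $\mathfrak{sl}_2(\C)$. Let $i_j$ be the contraction with $\partial/\partial z^j$, let $i_\sigma=\frac12\sigma^{jk}i_ji_k$, and let $W_0$ act by $p-q$ on $(p,q)$-forms. We define
\[
S=e^{b}(L+\Lambda)e^{-b},\qquad W=W_0+2\zeta\,i_\sigma ,
\]
where $e^{\pm b}$ acts by exterior multiplication.

\begin{lemma}\label{lem:SW}
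We have $[S,W]=0$ and $[S,[S,d]]=[W,[W,d]]=d$.
\end{lemma}

\begin{proof}
Fix $x\in N$. Let $E=(T_xN\oplus T_x^*N)\otimes\C$ act on the exterior algebra by contraction and multiplication. This action is irreducible. The annihilator of $e^{\beta_\pm}$ in $E$ is
\[
E_\pm=\big\{e^b\big(i_v\mp(i_v\kappa)\wedge\big)e^{-b}:v\in T_xN\otimes\C\big\},
\]
and $E=E_+\oplus E_-$ because $\kappa$ is nondegenerate. From $[L,i_v]=-(i_v\kappa)\wedge$ and $[\Lambda,(i_v\kappa)\wedge]=-i_v$, we see that $\ad S$ acts on $E_\pm$ by $\pm1$.

Next, $W_0e^{\beta_\pm}=-2\zeta\,\cQ_\sigma(\theta_\pm)\,e^{\beta_\pm}$ and $i_\sigma e^{\beta_\pm}=\cQ_\sigma(\theta_\pm)\,e^{\beta_\pm}$, so $We^{\beta_\pm}=0$. Since $\ad W$ preserves $E$, it preserves both annihilators $E_\pm$. Thus $[S,W]$ commutes with $E$ and is a scalar. Its trace is zero, so it vanishes.

We have $[L,d]=0$ and $[[L,\Lambda],d]=d$, and $\ad\Lambda$ is nilpotent. Hence $d$ is a highest weight vector generating the two-dimensional representation of $\mathfrak{sl}_2(\C)$, on which $\ad(L+\Lambda)$ squares to the identity. As $e^b$ commutes with $d$, we get $[S,[S,d]]=d$.

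Finally let $\delta=[i_\sigma,\partial]$, so that $[W_0,\delta]=-\delta$. We have $[i_\sigma,\db]=0$ because $\sigma$ is holomorphic. We also have $[i_\sigma,\delta]=0$, because this operator is, up to sign, contraction with the Schouten bracket $[\sigma,\sigma]$. Therefore $[W,d]=\partial-\db+2\zeta\delta$ and
\[
[W,[W,d]]=(\partial+\db-2\zeta\delta)+2\zeta\delta=d.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:harm}
For small $\zeta$ there is a projection $\cP$ on smooth forms, commuting with $S$ and $W$, whose image $\cH$ consists of closed forms and maps isomorphically onto $H^*(N,\C)$. Moreover $[\cP\alpha]=[\alpha]$ for every closed form $\alpha$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:SW} we can write $d=d_{++}+d_{+-}+d_{-+}+d_{--}$, where the signs are the eigenvalues of $\ad W$ and $\ad S$, in this order. The components of $d^2=0$ of bidegrees $(-2,-2)$, $(-2,0)$ and $(0,-2)$ show that $d_{--}$ anticommutes with $d_{--}$, $d_{-+}$ and $d_{+-}$. Hence
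\[
\Delta_\zeta:=d\,d_{--}+d_{--}\,d=d_{++}d_{--}+d_{--}d_{++}
\]
commutes with $d$, $S$ and $W$. It is a second order operator whose coefficients depend smoothly on $\zeta$. At $\zeta=0$ the Kähler identities give $d_{--}=\frac12(\db+i\partial^*)$, so $\Delta_0$ is $i/4$ times the Hodge Laplacian.

Fix a circle centered at $0$ such that all nonzero eigenvalues of $\Delta_0$ lie outside it. For small $\zeta$, the operator $\Delta_\zeta$ is elliptic and has no spectrum on this circle. Let $\cP$ be the corresponding Riesz projection. It depends continuously on $\zeta$, so its rank is $\dim H^*(N,\C)$. By elliptic regularity its image is smooth, it commutes with $d$, $S$ and $W$ on smooth forms, and $\Delta_\zeta$ is bijective on the smooth forms in $\ker\cP$.

A closed form in $\ker\cP$ is therefore $\Delta_\zeta\alpha'$ with $\alpha'$ closed, and so it equals $d(d_{--}\alpha')$. It follows that $[\cP\alpha]=[\alpha]$ for closed $\alpha$. The closed elements of $\cH$ thus surject onto $H^*(N,\C)$. Comparing dimensions, all of $\cH$ is closed and the surjection is an isomorphism.
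\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:even}]
Let $u=\cP(1)$. This is a closed form of mixed degree, with $[u]=1$. We first show that
\begin{equation}\label{eq:Su}
[Su]=[\kappa].
\end{equation}
Put $y=e^{-b}u$. Since $u$ and $Su$ lie in $\cH$, the forms $y$ and $(L+\Lambda)y$ are closed, hence so is $\Lambda y$. Thus $y$ belongs to $V=\ker d\cap\ker[\Lambda,d]$. This space is $\mathfrak{sl}_2(\C)$-invariant, because the span of $d$ and $[\Lambda,d]$ is. So in the Lefschetz decomposition
\[
y=\sum_{k=0}^n\ \sum_{r=0}^{n-k}L^ry_{r,k},\qquad\deg y_{r,k}=k,\qquad L^{n-k+1}y_{r,k}=0,
\]
each $y_{r,k}$ lies in $V$ and is closed.

For small $\zeta$ the class $[\kappa]$ has the hard Lefschetz property, since $[\omega_0]$ does. Taking classes above therefore gives the unique Lefschetz decomposition of $[y]=e^{-[b]}$ with respect to $[\kappa]$. By \eqref{eq:classes}, $[b]^j$ lies in $H^{0,2j}(N)$, so it vanishes for $2j>n$. For $2j\leq n$, every Hodge component of $[\kappa]^{n-2j+1}[b]^j$ has antiholomorphic degree at least $n+1$, so $[b]^j$ is primitive. Hence $[y_{r,k}]=0$ for $r\geq1$. The form $\Lambda y$ is a linear combination of the $L^{r-1}y_{r,k}$ with $r\geq1$, so it is exact. We conclude that $[Su]=[e^b\wedge\kappa\wedge y]=[\kappa]$, which is \eqref{eq:Su}.

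The forms $Su$ and $\cP\omega_0+\cP c$ both belong to $\cH$, and they have the same class by \eqref{eq:classes} and \eqref{eq:Su}. They are therefore equal. The operator $i_\sigma$ kills $1$, $\omega_0$ and $c$, so $W1=0$, $W\omega_0=0$ and $Wc=-2c$. Since $W$ commutes with $S$ and $\cP$,
\[
0=S\cP W1=WSu=W(\cP\omega_0+\cP c)=-2\,\cP c .
\]
Thus $[c]=0$, and $c=0$ because $c$ is harmonic.
\end{proof}

\subsection{Construction of the hyper-Kähler structure and the foliations}

\begin{proof}[Proof of Theorem \ref{thm:poisson}]
Let $(Y,\Omega,s)$ be a realization, with Poisson bivector $\Pi$. We first recall its target map, following \cite{CDW87}. The Hamiltonian vector fields of the functions $s^*f$ span the distribution $(\ker ds)^\perp$, which is involutive because $s$ is Poisson. It is complementary to $TN$ because $N$ is Lagrangian. After shrinking $Y$, projection along its leaves is a holomorphic retraction $t\colon Y\to N$ with $\{s^*f,t^*f'\}=0$. By the Jacobi identity, $\{t^*f,t^*f'\}$ is constant on the leaves. On $N$ we have $\{s^*f-t^*f,s^*f'-t^*f'\}=0$, since both functions vanish there. Hence $t$ is a Poisson map onto $(N,-\sigma)$.

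Following Mayrand \cite{May20}, consider the closed forms
\[
\Omega_\zeta=\Omega+s^*\beta(\zeta)-t^*\beta(-\zeta).
\]
Their $(1,1)$ part is $\Theta=s^*\theta(\zeta)-t^*\theta(-\zeta)$. The bracket relations for $s$ and $t$ give
\[
\cQ_\Pi(\Theta)=s^*\cQ_\sigma(\theta(\zeta))-t^*\cQ_\sigma(\theta(-\zeta)),
\]
so $\Omega_\zeta=\Omega+\Theta+\cQ_\Pi(\Theta)$. Define a bundle map $\mathsf T$ on $(1,0)$-forms by $\mathsf T(dy^\mu)=dy^\mu-\Pi^{\mu\nu}\Theta_\nu$, in any holomorphic coordinates $y^\mu$. In Darboux coordinates $(q,p)$ for $\Omega$, expanding the product gives
\begin{equation}\label{eq:T}
\Omega_\zeta=\mathsf T(dp_j)\wedge\mathsf T(dq^j).
\end{equation}

Shrink $Y$ to a relatively compact neighborhood of $N$, and let $D$ be a small disk. The image of $\mathsf T$ and $d\zeta$ span the $(1,0)$-forms of an almost complex structure on $\cY=Y\times D$. The $(3,0)$-form $\Omega_\zeta\wedge d\zeta$ is closed on the total space, since $\Omega_\zeta$ is holomorphic in $\zeta$. So is the nowhere vanishing $(2n+1,0)$-form $\Omega_\zeta^n\wedge d\zeta$. The almost complex structure is therefore integrable, and $\Omega_\zeta$ is a holomorphic relative symplectic form. Thus $\cY$ is a symplectic family around $N$.

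The period of this family is $[\beta(\zeta)-\beta(-\zeta)]$, which equals $2\zeta[\omega_0]$ by Theorem \ref{thm:even}. Theorem \ref{thm:period} now proves (i).

For (ii), take any realization, and consider the local $1$-forms $e^j(\zeta)=dz^j-\sigma^{jk}\theta_k(\zeta)$ on $N$. Their common kernel is a global subbundle $\mathcal D(\zeta)\subset TN\otimes\C$ of rank $n$. The bracket relations give
\[
\mathsf T(s^*dz^j)=s^*e^j(\zeta),\qquad\mathsf T(t^*dz^j)=t^*e^j(-\zeta).
\]
So $ds$ maps the involutive bundle $T^{0,1}Y_\zeta$ into $\mathcal D(\zeta)$. It is onto for $\zeta=0$, hence for small $\zeta$. Lifting local sections shows that $\mathcal D(\zeta)$ is involutive.

We have $\iota^*\Omega_\zeta=2\zeta\kappa$, which is nondegenerate for $\zeta\neq0$. By \eqref{eq:T}, the map $\iota^*\circ\mathsf T$ is then an isomorphism carrying the pairing $\Pi$ to the inverse of $2\zeta\kappa$. Hence
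\begin{equation}\label{eq:pair}
\kappa^{-1}\big(e^j(\zeta),e^k(-\zeta)\big)=0,\qquad\kappa^{-1}\big(e^j(\zeta),e^k(\zeta)\big)=2\zeta\,\sigma^{jk}.
\end{equation}
All these objects are real-analytic, so they extend holomorphically to $M$, where $\mathcal D(\zeta)$ becomes a foliation and $\mathcal D(0)$ becomes $\cF_1$. The family $\kappa$ is even in $\zeta$, and its class is $[\omega_0]$ by Theorem \ref{thm:even}. Lemma \ref{lem:moser} gives an even family $\psi_\zeta$ with $\psi_\zeta^*\kappa=\omega$. By \eqref{eq:pair}, the foliations $\cF(\zeta)=\psi_\zeta^*\mathcal D(\zeta)$ have the required properties.
\end{proof}

\begin{remark}
The Poisson condition is necessary in (ii). If the symplectic orthogonal of a foliation is involutive, its first integrals are closed under the bracket. For a family starting at $\cF_1$ this bracket vanishes at $\zeta=0$, and its first derivative is a holomorphic Poisson structure on $N$.
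\end{remark}

\section{Application to Teichmüller theory}

In this last section, $\Sigma$ is a closed oriented surface of genus at least $2$. Quasi-Fuchsian space $\mathcal{QF}(\Sigma)$, with Goldman's symplectic form, is the complexification of Teichmüller space $\mathcal T(\Sigma)$ with the Weil-Petersson form \cite[\S5.2]{LS17}. Donaldson \cite{Don03} constructed a hyper-Kähler extension of the Weil-Petersson metric near the Fuchsian locus that is invariant under the mapping class group. It was recently placed in a common holomorphic framework with the bi-Lagrangian structure \cite{EMRST26}. Admissibility and invariance do not suffice to single out an extension:

\begin{corollary}\label{cor:teich}
Along the Fuchsian locus of $\mathcal{QF}(\Sigma)$ there is an infinite-dimensional family of germs of admissible hyper-Kähler extensions of the Weil-Petersson metric, all invariant under the mapping class group.
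\end{corollary}

\begin{proof}
If $H$ is an invariant real-analytic function on $\mathcal T(\Sigma)$, then $\cA^H$ is invariant, and so is the corresponding extension by Theorem \ref{thm:class}. The moduli space of curves is quasi-projective, so there is an invariant holomorphic map $\mathcal T(\Sigma)\to\CP^m$ with discrete fibers. It is an immersion at some point $x$. Pullbacks of real-analytic functions on $\CP^m$ then have arbitrary finite jets at $x$, and we conclude as in Theorem \ref{thm:many} (iii).
\end{proof}

\end{document}
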